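# Horizon Crossings, Killing Time and the Global Phase Space of 2D Dilaton Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the full reduced phase space of two-dimensional dilaton gravity on spacelike slices with two asymptotic ends, for a general potential and any number of horizons, degenerate ones included. A gauge class is fixed by the mass $m$, the Killing time difference $T$ and a word recording the horizons that the slice crosses. We find all the words and give an explicit Darboux atlas. We then obtain a necessary and sufficient condition for a global symplectic potential of the form $m\,\delta T$ to exist. With three simple horizons there are infinitely many inequivalent solutions for each $(m,T)$. For generic potentials we also decide exactly when the phase space is Hausdorff.

PACS number(s): 04.20.Fy, 04.60.Kz, 04.70.Bw

## 1. Introduction.

Two-dimensional dilaton gravity is one of the few settings in which the phase space of black holes can be found exactly. For the CGHS model [1], Navarro-Salas, Navarro and Talavera [2] obtained the symplectic potential $\theta=m\,\delta T$ on an arbitrary Cauchy surface. Here $m$ is the mass and $T$ is the difference of Killing times between the two spatial infinities. The same canonical pair appears in spherically symmetric Einstein gravity [3, 4] and in general dilaton models [5]. It remains the standard description of two-sided black holes [6, 7].

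Our aim is to find when this description is complete and what replaces it otherwise. The closest earlier work is that of Klösch and Strobl [8, 9]. They classified the maximally extended solutions and observed that, with several horizons, the phase space on a *closed* slice acquires discrete labels and can fail to be Hausdorff. The closed case has been worked out for de Sitter JT gravity in [10]. For the underlying Poisson sigma model [11], the phase space on an interval is a space of homotopy classes of paths [12], with no requirement that the slice be spacelike.

The idea that discrete labels and non-Hausdorff points occur is therefore not ours. To our knowledge, however, the labels, the charts joining them and the criteria below have not been obtained for slices with two asymptotic ends.

The answer is governed by the mass $\mu(X)$ of the solution that has a horizon at dilaton value $X$. In particular, *a global potential of the form $m\,\delta T$ exists if and only if $\mu$ has no critical point with a smaller value of $\mu$ to its left.* When this fails, no redefinition of $T$ restores it.

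In Section 2 we define the models and the phase space. In Section 3 we compute the symplectic form on slices that cross arbitrary horizons. In Section 4 we classify the gauge classes (Result A), construct the atlas (B), count the branches (C), and derive the criteria for a global potential (D) and for the Hausdorff property (E). Section 5 treats charged black holes in four dimensions, and Section 6 contains our conclusions.

## 2. Constraints and reduced phase space.

We consider the generalized dilaton models [13]

$$S=\frac12\int d^2x\sqrt{-g}\,\big[XR+\mathcal V(X,Y)\big],\qquad Y=(\nabla X)^2, \tag{1}$$

with $X\in J=(X_-,\infty)$ and $\mathcal V$ smooth on $J\times\mathbb R$. We make two assumptions.

**(H1)** Every solution of $dY/dX=\mathcal V(X,Y)$ exists on all of $J$.

This holds whenever $\mathcal V$ is linear in $Y$. We label the solutions as $Y=f(X,m)$, $m\in\mathbb R$, in such a way that

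$$\partial_Xf=\mathcal V(X,f),\qquad q\equiv-\tfrac12\partial_mf>0 . \tag{2}$$

The equation $f=0$ defines a smooth function $m=\mu(X)$, and $f$ is a smooth positive multiple of $\mu(X)-m$.

**(H2)** $\mu\to\infty$ as $X\to\infty$, and the zeros of $\mu'$ have finite order.

The solutions with non-constant dilaton are locally [13]

$$ds^2=-\frac{f}{q^2}\,dt^2+\frac{dX^2}{f}. \tag{3}$$

For the CGHS model, $X=e^{-2\Phi}$, $\mathcal V=Y/X+4\lambda^2X$, $f=4\lambda X(\lambda X-m)$ and $\mu=\lambda X$.

At fixed $m$ the zeros of $f$ are the *horizons*. A horizon is *simple* if $\mu'\ne0$ there and *degenerate* otherwise. The horizons cut $J$ into *regions*, which are *static* ($f>0$) or *trapped* ($f<0$). The words "above" and "below" refer to the value of $X$. The top region is static, and we call it the *exterior*.

For $ds^2=-N^2(dx^0)^2+e^2dx^2$ the Lagrangian is, up to a divergence,

$$-\dot X\dot e/N+X'N'/e+\tfrac12Ne\mathcal V .$$

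Write the momenta as $\pi_e=-P$ and $\pi_X=-k$, so that $P$ is the normal derivative of $X$. The Hamiltonian and momentum constraints are $(X'/e)'=kP+\frac12e\mathcal V$ and $eP'=kX'$. In terms of $u=X'/e+P$ and $v=X'/e-P$ we have $Y=uv$ and

$$X'=\tfrac12e(u+v),\qquad u'=ku+\tfrac12e\mathcal V,\qquad v'=-kv+\tfrac12e\mathcal V. \tag{4}$$

Hence $(uv)'=\mathcal VX'$, so $uv=f(X,m)$ with $m$ independent of $x$.

A *datum* is a smooth solution of (4) on $\mathbb R$ with $e>0$ and

$$X=|x|,\qquad P=0\qquad\text{for large }|x| . \tag{5}$$

Both ends then lie in the exterior, with $k=0$. In a *smooth family* of data we require (5) to hold locally uniformly in the parameters. Tangent vectors are velocities of smooth families. The presymplectic form is

$$\Omega=\int\omega\,dx,\qquad \omega=\delta e\wedge\delta P-\delta k\wedge\delta X . \tag{6}$$

As usual [2, 14], two data are *gauge equivalent* if they are joined by a piecewise smooth path whose velocity lies in the kernel of $\Omega$. The reduced phase space $\Gamma$ is the set of classes. It carries the finest topology in which all smooth families project continuously.

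## 3. Horizon crossings and the symplectic form.

### 3.1 Routes and words.

Since $f=(X'/e)^2-P^2$, the sign of $X'$ is constant while the slice stays in a static region. Likewise

$$\nu\equiv-\operatorname{sign}P$$

is constant while it stays in a trapped region. A point with $f=0$ is of one of two kinds.

* At a *crossing*, exactly one of $u,v$ vanishes. Then $X'\neq0$ and $P\ne0$. We have $\nu=\operatorname{sign}X'$ if $u=0$, and $\nu=-\operatorname{sign}X'$ if $v=0$.
* At a *bifurcation point*, $u=v=0$. Here $\mathcal V\neq0$, since otherwise uniqueness for (4) would make $X$ constant. Thus the horizon is simple and $u'=v'\neq0$. The slice is in the same static region on both sides of the point.

These points are isolated, and hence finite in number.

A *route* of mass $m$ is a finite, nonempty sequence of steps between adjacent regions, starting and ending in the exterior. Each step carries a sign $\nu$, and two rules apply:

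**(R1)** A static region is never left through the horizon by which it was entered.

**(R2)** The steps into and out of a trapped region carry the same sign.

A datum without bifurcation points defines a route.

A *bounce* is a visit to a trapped region that enters and leaves through the same horizon. It is *simple* if that horizon is simple. A simple bounce is preceded and followed by a static region, so its sign can be reversed without violating the rules.

A *word* is a route with the signs of its simple bounces erased. We count each bifurcation point as a simple bounce. Every datum then has a word.

Let $w$ be a word of mass $m_0$. Around each horizon $c$ that it meets, fix a small closed interval $W_c$ containing no other horizon of mass $m_0$ and no other critical point of $\mu$. For $m$ near $m_0$, define the *continuation* $w[m]$ as follows:

1. Choose a route representing $w$.
2. Replace each step across $c$ by steps, with the same direction and sign, across all the horizons of mass $m$ in $W_c$. There may be none.
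3. Erase the signs of the simple bounces.

Simple bounces persist, so the choice in step 1 does not matter.

Now perturb a datum with word $w$ within a smooth family. Near a crossing, $X'$ and $P$ keep their signs. Near a bifurcation point, $u'$ and $v'$ keep their common sign, so $u$ and $v$ each vanish once. This gives a bifurcation point or a simple bounce. Elsewhere $f$ stays nonzero. Therefore

$$\text{a nearby datum of mass } m \text{ has the word } w[m]. \tag{7}$$

In particular, the word is locally constant at fixed mass.

### 3.2 Symplectic form.

Where $f\ne0$ we introduce

$$\eta=\tfrac12\log\Big|\frac uv\Big|,\qquad y=\int^X\frac{q\,dX}{f},\qquad t'=\frac{qeP}{f},$$

$$a=\frac{qe}{u}=y'-t',\qquad b=\frac{qe}{v}=y'+t'. \tag{8}$$

Here $y$ is the tortoise coordinate, $t'$ is Kuchař's Killing time density [3], and $\eta$ is the rapidity used by Lau [15].

Without imposing the constraints, define $m(x)$ by $uv=f(X,m)$. Then $\delta P=P\,\delta f/2f+(X'/e)\,\delta\eta$ and $\delta f=\mathcal V\delta X-2q\,\delta m$, so

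$$e\,\delta P-k\,\delta X=X'\delta\eta-\eta'\delta X-t'\delta m+C\,\delta X,\qquad C=\eta'-k+\frac{e\mathcal VP}{2f}.$$

The constraints give $C=0$. Applying $\delta$ and restricting to data, we find the familiar local form

$$\omega=(\delta X\wedge\delta\eta)'+\delta m\wedge\delta t' . \tag{9}$$

We must now carry (9) through the horizons. Fix a datum $D$ with mass $m_0$ and word $w$. Surround each of its crossings and bifurcation points by a short closed interval $K$, with $X(K)$ inside the corresponding $W_c$. Everything in this subsection applies to all data near $D$ in a smooth family.

Near a bifurcation point we can solve $uv=f$ as

$$X=H(uv,m)=h(m)+uv\,G(uv,m),$$

with $G$ smooth and $H_m\equiv\partial_mH=2q/\mathcal V$. The equation $C=0$ then reads $t'=H_m(k-\eta')$.

On each $K$, write $t'=s+\Lambda'$ and $\beta=\delta X\wedge\delta\eta+\delta m\wedge\delta\Lambda$ according to the following table.

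| $K$ contains | $s$ | $\Lambda$ | $\beta$ |
|---|---|---|---|
| a crossing with $v\ne0$ | $b$ | $-y$ | $-\delta X\wedge\delta v/v$ |
| a crossing with $u\ne0$ | $-a$ | $y$ | $\delta X\wedge\delta u/u$ |
| a bifurcation point | $H_mk-\frac12G_m(vu'-uv')$ | $-h_m\eta$ | $G\,\delta v\wedge\delta u+\frac12\delta G\wedge(v\,\delta u-u\,\delta v)$ |

The first two values of $\beta$ follow from $\eta=\frac12\log|f|-\log|v|=\log|u|-\frac12\log|f|$. The third is $\delta(uvG)\wedge\delta\eta$.

In each case $s$ and $\beta$ are smooth on $K$. By (9), $\omega=\beta'+\delta m\wedge\delta s$ away from finitely many points, and hence on all of $K$. On integrating over $\mathbb R$, the terms $\delta X\wedge\delta\eta$ cancel at the endpoints of the intervals and vanish at infinity. Thus

$$\Omega=\delta m\wedge\delta F,\qquad F=\int_{\mathbb R\setminus\bigcup K}t'\,dx+\sum_K\Big(\int_Ks\,dx+[\Lambda]_{\partial K}\Big). \tag{10}$$

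On each side of a crossing we normalize $y$ to vanish at the edge of $W_c$ on that side. Then $F$ is smooth along smooth families.

To interpret $F$, define

$$T=\mathrm{f.p.}\!\int_{\mathbb R}t'\,dx,\qquad \tau_c(m)=\mathrm{f.p.}\!\int_{W_c}\frac{q\,dX}{f}. \tag{11}$$

The finite part is obtained by removing the points where $X$ is within $\epsilon$ of a horizon and keeping the constant term as $\epsilon\to0$. It exists by (H2) and the table. It is invariant under orientation-preserving changes of $x$.

On a crossing interval,

$$\mathrm{f.p.}\!\int_Ky'\,dx=[y]_{\partial K}+\tau_c\operatorname{sign}X' .$$

For both types of crossing this gives $\mathrm{f.p.}\int_K\Lambda'\,dx=[\Lambda]_{\partial K}-\nu\tau_c$.

On a bifurcation interval, $\mathrm{f.p.}\int_K\eta'\,dx=[\eta]_{\partial K}$. Indeed, $\eta$ is smooth if the zeros of $u$ and $v$ coincide, and otherwise it has two symmetric logarithmic singularities.

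It follows that $F=T+\sum\nu\,\tau_c(m)$, where the sum runs over the crossings of $D$. For a simple horizon, $\tau_c$ is a principal value that depends smoothly on $m$, so it may be dropped from (10). We have arrived at

$$\Omega=\delta m\wedge\delta T_w,\qquad T_w=T+\Delta_w(m),\qquad \Delta_w=\sum\nu\,\tau_c(m). \tag{12}$$

The last sum runs over the steps of $w$ across degenerate horizons. The function $T_w$ is smooth near $D$, although $T$ itself may be unbounded there.

### 3.3 Asymptotic symmetries.

If we drop (5) and cut the slice off at two exterior points, the same computation adds $[\delta X\wedge\delta\eta]$ to (12). In the exterior, $t'=y'\tanh\eta$.

A time translation of one end shifts $T$. A radial translation with $\eta=0$ contributes nothing. An asymptotically constant, variable rapidity $\eta_\infty$ with $X=|x|$ contributes $y\,\delta m\wedge\delta\tanh\eta_\infty$ to leading order. This diverges for asymptotically flat ends, where $y\to\infty$. These are the conclusions of [2], and they do not depend on the horizons crossed.

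## 4. Canonical structure of the general model.

### 4.1 Deformations of the data.

**(a) Free data.** Within one region, a solution of (4) of mass $m$ is the same as a pair $(y,t')$ satisfying

$$\pm y'>|t'|\quad\text{(static)},\qquad \nu\,t'>|y'|\quad\text{(trapped)}. \tag{13}$$

The inverse map is $e=\sqrt{abf}/q$, $u=qe/a$, $v=qe/b$, with $k$ defined by the equation for $u'$. The equation for $v'$ then follows from $uv=f$. For fixed signs the conditions (13) are open and convex, and $y$ ranges over an interval.

Near a crossing with $v\ne0$, a solution is likewise a smooth pair $(X,b)$ with $bX'>0$. The inverse map is

$$q^2e^2=b\,(2qX'-fb),\qquad v=qe/b,\qquad u=f/v,$$

with $k$ defined by the equation for $v'$. The case $u\neq0$ is symmetric.

**(b) Changing $T$.** Adding a small bump to $t'$ far out in one end changes $T$ by any sufficiently small amount, at fixed $m$ and word.

Suppose that on some static stretch $\int|y'|\,dx=\infty$ and $\int|t'|\,dx<\infty$. Replace $t'$ by $(1-\chi)t'+\kappa\chi|y'|$, where $|\kappa|\le\frac12$ and $0\le\chi\le1$ has compact support in the stretch. A suitable choice of $\chi$ and $\kappa$ changes $T$ by any prescribed amount. Such a stretch exists next to every bifurcation point, and also in the ends if $y\to\infty$ there.

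**(c) Changing $m$ and removing bifurcation points.** Take a compact interval with static endpoints. Keep $e$ and $k$ fixed, perturb $(X,u,v)$ at one point, and integrate (4) over the interval. Near the endpoints, interpolate $(X,t')$ back to the old functions with a cutoff. This is allowed because (13) is open.

With a large interval, and the new mass used in the ends, this gives a smooth family in which $m$ varies.

With a small interval around a bifurcation point, set $(X,u,v)=(H(-\epsilon^2,m),\epsilon,-\epsilon)$ at that point. This keeps $m$ fixed and produces a simple bounce of either sign, according to the sign of $\epsilon$. By (b) we can keep $T$ fixed as well.

### 4.2 Gauge classes.

By (b) and (c), $\delta m$ and $\delta T_w$ are independent. By (12), the kernel of $\Omega$ is therefore given by $\delta m=\delta T_w=0$. Together with (7), this shows that gauge paths are exactly the paths with constant $m$ and $T$, and that the word is constant along them.

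*Every word occurs.* We construct a datum in which all simple bounces are bifurcation points. Take short solutions of (4) with $e=1$, $k=0$ through the following points $(X,u,v)$:

* $(c,0,0)$ for each simple bounce at $c$;
* $(c,0,d)$ for any other step across $c$ with direction $d=\pm1$ and sign $\nu=d$;
* $(c,d,0)$ for any other step across $c$ with direction $d$ and sign $\nu=-d$.

Place these pieces in order between two ends of the form (5). Extend $X$ between consecutive pieces, staying within the required region. By (R1) we can take $X'\ne0$ in static regions. The conditions (13) on $t'$ are then pointwise convex and nonempty. By (R1) and (R2), the pieces on both sides satisfy them with the same sign. A partition of unity gives $t'$.

*Data with the same route.* Let $D_0$ and $D_1$ have the same mass, the same route and no bifurcation points. The function $X$ is a local coordinate at each crossing. A compactly supported reparametrization of $D_1$ therefore makes the crossing points of the two data coincide, and makes the functions $X$ agree near them. Linear interpolation of this reparametrization with the identity is a gauge path.

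Now interpolate $(y,t')$ linearly between the two data. The conditions (13) are preserved. Near a crossing, $X$ is fixed and $b$ (or $a$) interpolates between two smooth functions of the same sign. By (a) we obtain a smooth path of data, along which $T$ varies linearly. Hence the values of $T$ for one route form an interval, and equal values of $T$ imply gauge equivalence.

*Data with the same word.* A word with no simple bounce has only one route, so this case is settled. Otherwise, the construction above and (b) give, for any real $T$, a datum $D_*$ whose simple bounces are all bifurcation points. By (c), $D_*$ is equivalent to a datum having any prescribed route that represents the word. Also by (c), every datum is equivalent to one without bifurcation points. All data with this mass, word and $T$ are therefore equivalent to $D_*$.

We have obtained:

> **Result A.** Two data are gauge equivalent if and only if they have the same $(m,w,T)$. Every word occurs. For given $(m,w)$ the values of $T$ form an open interval. This interval is $\mathbb R$ if $w$ contains a simple bounce, or if $\int^\infty q\,dX/f=\infty$.

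### 4.3 Darboux atlas.

Let $D$ have the word $w$. By (b) and (c) there is a two-parameter family through $D$ on which $(m,T_w)$ are coordinates ranging over an open rectangle. By Result A it maps injectively onto a set $U\subset\Gamma$.

Let $E(p)$ be any smooth family. Suppose that $E(p_0)$ is equivalent to a member $D_1$ of the two-parameter family, with mass $m_1$ and word $w_1=w[m_1]$.

Applying (7) and (12) at $D_1$ shows that, for $m$ near $m_1$, we have $w_1[m]=w[m]$ and $\Delta_w-\Delta_{w_1}$ is smooth. Applying them at $E(p_0)$ then shows that $E(p)$ has the word $w[m(p)]$ and that $T_w(E(p))$ is smooth. By Result A, the class of $E(p)$ lies in $U$ for $p$ near $p_0$, and its coordinates are smooth in $p$.

The same holds for every smaller rectangle. Thus $U$ is open, its coordinates are a homeomorphism, and the transition functions are smooth.

> **Result B.** $\Gamma$ is a smooth symplectic surface, possibly non-Hausdorff. Near a point with word $w$ it consists of classes $(m,w[m],T)$, and $\big(m,\;T+\Delta_w(m)\big)$ are Darboux coordinates.

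We call the set of classes with fixed $(m,w)$ a *branch*. The branches are the orbits of the Hamiltonian flow of $m$.

### 4.4 Number of branches.

By (R1), a route can reverse direction only in a trapped region. If there is no trapped region, there is no route. If there is one, a route descends to it, bounces and ascends. Each of the $j$ horizons between static regions on the way is crossed twice, with free signs. If there are two or more trapped regions, a route can oscillate between them any number of times.

Suppose now that there are $n$ horizons, all simple. Let $Z_n(z)$ count the words, with a factor $z$ for each bounce. Then $Z_0=0$ and $Z_1=z$.

For $n\ge2$, one word is the single bounce at the top horizon. Any other word descends through the first trapped region with either sign. It then makes one or more excursions among the lowest $n-2$ horizons, separated by bounces at the second horizon. Finally it ascends with either sign. Therefore

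$$Z_n=z+\frac{4Z_{n-2}}{1-zZ_{n-2}} . \tag{14}$$

> **Result C.** At a given mass, the number of branches is:
>
> * zero, if there is no trapped region;
> * $4^j$ or $2\cdot4^j$, if there is one trapped region, according as its upper horizon is simple or degenerate;
> * countably infinite, if there are two or more.
>
> For $n$ simple horizons the branches are enumerated by (14).

For example, $Z_2=z$ and $Z_3=Z_4=z+4z/(1-z^2)$. The smallest positive pole of $Z_5$ is at $z=\sqrt2-1$. With five horizons, the number of branches thus grows exponentially in the number of bounces.

### 4.5 Symplectic potential.

Consider the condition

$$\mu'(c)=0\quad\Longrightarrow\quad\mu(X)\ge\mu(c)\ \text{ for all }X<c. \tag{15}$$

Suppose first that (15) holds. A route that meets a horizon $c$ must reverse direction below it, so $\mu(X_0)<\mu(c)$ for some $X_0<c$. If $\mu'(c)\le0$, the maximum of $\mu$ on $[X_0,c]$ would be attained at a critical point violating (15). Hence $\mu'(c)>0$.

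Two adjacent horizons cannot both have $\mu'>0$. The only possible word is therefore the simple bounce at the top horizon. By Results A and B, $(m,T)$ is a global chart.

Suppose next that (15) fails at $c$, and put $m_0=\mu(c)$. Then $c$ is a degenerate horizon, of order $n\geq2$, with a trapped region somewhere below it. We construct two words $w,w'$ of mass $m_0$ whose continuations agree on at least one side of $m_0$.

* *$c$ is a local maximum of $\mu$.* Both adjacent regions are trapped. Take a route that enters the upper one, and obtain a second route by inserting two steps across $c$, there and back. For $m>m_0$ the interval $W_c$ contains no horizon, so the continuations agree.
* *$c$ is a local minimum.* Both adjacent regions are static. Take a route that crosses $c$, and reverse the sign of one such step. The continuations agree for $m<m_0$.
* *$n$ is odd.* Some route has a bounce at $c$. If the adjacent trapped region is below $c$, we descend to it directly. If it is above $c$, we reach it from a lower trapped region and return there. Reverse the sign of this bounce. For $m\ne m_0$ the bounce becomes simple, so the continuations agree.

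In these three cases $\Delta_w-\Delta_{w'}$ equals $\pm2\tau_c$, $\pm2\tau_c$ and $\pm4\tau_c$ respectively.

Moreover, $|\tau_c|\to\infty$ as $m\to m_0$ from the stated side. For even $n$ the integrand in (11) has a fixed sign and a non-integrable limit. For odd $n$, use a coordinate $\zeta$ with $\mu-m_0=\zeta^n$ and rescale it by $|m-m_0|^{1/n}$. Then $|m-m_0|^{1-1/n}|\tau_c|$ tends to a positive multiple of

$$\Big|\,\mathrm{p.v.}\!\int_{-\infty}^{\infty}\frac{d\zeta}{\zeta^n-1}\Big|=\frac\pi n\cot\frac{\pi}{2n}>0 .$$

Now assume that $\Omega=\delta m\wedge\delta\tilde T$ for a smooth function $\tilde T$ on $\Gamma$. On the common branch $w[m]=w'[m]$, the difference $\tilde T-T$ is a constant $\gamma(m)$. In a chart for $w$, the function $\tilde T-T_w=\gamma-\Delta_w$ is bounded as $m\to m_0$. The same holds for $\gamma-\Delta_{w'}$. Then $\tau_c$ is bounded, which is a contradiction.

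> **Result D.** The following are equivalent:
>
> 1. Condition (15) holds.
> 2. $(m,T)$ is a global smooth chart on $\Gamma$.
> 3. $\Omega$ has a global potential $m\,\delta\tilde T$ for some smooth function $\tilde T$.

The CGHS model, with $\mu=\lambda X$, satisfies (15). This recovers the potential of [2].

### 4.6 The Hausdorff property.

The function $m$ separates points of different mass, and $T_w$ separates points on the same branch. Consider then two points of mass $m_0$ with words $w\ne w'$ and coordinates $T_w,T_{w'}$. By Result B, they have no disjoint neighbourhoods exactly when there is a sequence $m_i\to m_0$ with

$$w[m_i]=w'[m_i],\qquad \Delta_w(m_i)-\Delta_{w'}(m_i)\longrightarrow T_w-T_{w'} . \tag{16}$$

This criterion is general. We now solve it in the generic case, where the critical points of $\mu$ are nondegenerate and have distinct values.

Continuation is injective on words that meet only simple horizons. We may therefore take $m_0=\mu(c)$, where $c$ is a double horizon and is the only degenerate one. On one side of $m_0$ it splits into two simple horizons, and on the other side it disappears.

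On the side where $c$ splits, $w[m]$ determines $w$. The sequence of regions is recovered by merging the two horizons again. The signs are recovered as follows.

* A step across a simple horizon that is not part of a simple bounce keeps its sign.
* If $c$ is a minimum, a step across $c$ becomes a passage through a trapped region, which keeps its sign.
* If $c$ is a maximum, let $\mathcal R$ be the union of $c$ and its two adjacent trapped regions. By (R2), a step across $c$ has the sign of the preceding step into $\mathcal R$. That step is not part of a simple bounce.

So (16) can hold only on the side where $c$ disappears. There the continuation deletes the steps across $c$. Also $\Delta_w=\nu(w)\tau_c$, where $\nu(w)$ is the sum of the signs of those steps. Since $|\tau_c|\to\infty$, condition (16) says that the continuations agree, that $\nu(w)=\nu(w')$, and that $T_w=T_{w'}$.

*Let $c$ be a minimum.* If there is no trapped region below $c$, no route crosses it. Otherwise, descend to such a region, bounce and ascend. Give the two steps across $c$ the signs $(+,-)$ in $w$ and $(-,+)$ in $w'$. Both words contain a simple bounce, so all values of $T$ occur, and (16) is satisfied.

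*Let $c$ be a maximum.* If there is no trapped region outside $\mathcal R$, a route visits $\mathcal R$ only once. It crosses $c$ an even number $2p$ of times, always with the same sign. Then $\nu(w)=\pm2p$ determines $w$, and (16) fails.

If there is a third trapped region, take a route that visits $\mathcal R$ twice, both times with sign $+$, and bounces in the third region in between. Insert two further steps across $c$ into the first visit to obtain $w$, and into the second to obtain $w'$. These distinct words have the same continuation and the same $\nu$. Both contain a simple bounce, so (16) is satisfied.

> **Result E.** Let the critical points of $\mu$ be nondegenerate, with distinct values. Then $\Gamma$ fails to be Hausdorff if and only if at least one of the following holds:
>
> 1. $\mu$ has a local minimum $c$ with $\mu(X)<\mu(c)$ for some $X<c$.
> 2. $\mu$ has a local maximum $c$ such that $\{X:\mu(X)<\mu(c)\}$ has at least three components.

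## 5. Phase space of charged spherically symmetric black holes.

Einstein gravity coupled to Euler–Heisenberg electrodynamics has magnetically charged solutions with [16]

$$-g_{tt}=1-\frac{2m}{r}+\frac{Q^2}{r^2}-\frac{\alpha}{r^6},$$

where $\alpha\geq0$ is proportional to $Q^4$ times the quartic coupling. At fixed $Q$, the spherical reduction has the form (1) with $X=r^2/2$, $q=r$ and

$$\mathcal V=1+\frac{Y}{2X}-\frac{Q^2}{r^2}+\frac{5\alpha}{r^6},\qquad \mu=\frac12\Big(r+\frac{Q^2}{r}-\frac{\alpha}{r^5}\Big). \tag{17}$$

We treat this as an exact classical model. Its ends are asymptotically flat, so $T$ ranges over $\mathbb R$ on every branch.

For $\alpha=0$ we have the Schwarzschild and Reissner–Nordström solutions. Condition (15) holds, and $\Gamma$ is the half-plane $m>|Q|$. Two horizons thus produce no discrete label here, in contrast with closed slices [8, 9].

The critical points of $\mu$ solve $r^6-Q^2r^4+5\alpha=0$. For $\alpha>4Q^6/135$ there are none, and $\Gamma=\mathbb R^2$.

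For $0<\alpha<4Q^6/135$, the function $\mu$ rises from $-\infty$ to a local maximum $m_2$, falls to a local minimum $m_1$, and rises again. The words are as follows, with $\sigma,\sigma'=\pm$ and $p\ge1$.

| Mass | Horizons, from above | Words |
|---|---|---|
| $m<m_1$ | simple | $L$ |
| $m=m_1$ | double, simple | $(\sigma,\sigma')$ |
| $m_1<m<m_2$ | three simple | $B$ and $(p,\sigma,\sigma')$ |
| $m=m_2$ | simple, double | $B$ and $(p,\sigma)$ |
| $m>m_2$ | simple | $B$ |

Here $L$ and $B$ are single bounces at the top horizon. The integer $p$ counts the visits to the lowest region, and $\sigma,\sigma'$ are the signs of the first and last steps.

The continuations at the two critical masses are:

* $(\sigma,\sigma')$ becomes $L$ below $m_1$ and $(1,\sigma,\sigma')$ above it, with $\Delta=(\sigma+\sigma')\tau_c$.
* $(p,\sigma)$ becomes $(p,\sigma,\sigma)$ below $m_2$ and $B$ above it, with $\Delta=2p\sigma\tau_c$.

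This determines the whole phase space. By Result D it has no global time conjugate to the mass. It is not Hausdorff, because the branches $(+,-)$ and $(-,+)$ at $m_1$ cannot be separated. It has infinitely many components, since each strip $(p,\sigma,-\sigma)$ with $p\geq2$ is both open and closed.

Finally, the component containing $B$ is not simply connected. Consider the loop

$$L\to(1,+,+)\to B\to(1,-,-)\to L .$$

Define a map $\Gamma\to S^1$ that winds once as $m$ runs over a compact subinterval of $(m_1,m_2)$ on the strip $(1,+,+)$, and is constant elsewhere. This map is continuous and has degree one on the loop.

## 6. Conclusions and final comments.

For every model satisfying (H1) and (H2), the two-sided phase space consists of the triples $(m,w,T)$ of Result A, with symplectic form

$$\Omega=\delta m\wedge\delta\Big(T+\sum\nu\,\tau_c(m)\Big).$$

The potential $m\,\delta T$ of [2] describes the whole phase space exactly when (15) holds, that is, when no slice can cross a degenerate horizon.

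The obstruction has a simple origin. A slice passing through an almost degenerate horizon accumulates a Killing time that diverges as the horizon becomes degenerate. A single family of branches then has several limits, reached along different values of $T$, and no function of $m$ can compensate for all of them. When two distinct limits accumulate the same divergent time, the phase space is not Hausdorff.

Our analysis is classical and does not include matter. For potentials with degenerate critical points or repeated critical values, Results A–D and the criterion (16) still hold, but we have not reduced (16) to a form as explicit as Result E. A quantization based on wave functions of $m$ alone describes one branch for each mass. When (15) fails, it must either discard the other branches or specify how they are joined.
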